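\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathscr F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the scaling limit for gradient fields\\ with Gaussian-mixture potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study gradient fields on $\Z^d$ for which the Boltzmann weight of an edge is a mixture of centered Gaussians, with variances bounded away from zero and infinity. Biskup and Spohn proved that all ergodic gradient Gibbs measures of zero tilt for such a model have a Gaussian free field as their scaling limit. We give a short, self-contained proof, valid in every dimension, that uses neither random walks nor estimates on heat kernels or Green functions. Gaussian integration by parts gives a differential equation for the characteristic function. A Liouville lemma and weak compactness in $L^2$ then allow its random coefficients to be replaced by constants.
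\end{abstract}

\section{Introduction}

A standard model of a fluctuating interface assigns a real height $\phi_x$ to each site $x\in\Z^d$ and weights the configurations by the formal measure
\begin{equation}\label{formal}
\exp\Bigl\{-\sum_{b}V(\eta_b)\Bigr\}\prod_x d\phi_x .
\end{equation}
Here $b=(x,y)$ runs over nearest-neighbor edges and $\eta_b:=\phi_y-\phi_x$. The infinite-volume laws of $\eta$ compatible with \eqref{formal} are called \emph{gradient Gibbs measures}. For a translation-invariant one, the mean gradient is called the \emph{tilt}.

One expects the large-scale fluctuations to be those of a Gaussian free field (GFF). For uniformly convex $V$ this was shown by Naddaf and Spencer \cite{NS} and by Giacomin, Olla and Spohn \cite{GOS}. In that case an ergodic measure is also determined by its tilt (Funaki and Spohn \cite{FS}). Biskup and Koteck\'y \cite{BK} found that such uniqueness can fail for the potentials
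\begin{equation}\label{V}
V(s)=-\log\int\varrho(d\kappa)\,e^{-\kappa s^2/2},
\qquad \operatorname{supp}\varrho\subset[a,A]\subset(0,\infty),
\end{equation}
where $\varrho$ is a nonzero finite measure. Biskup and Spohn \cite{BS} then proved that each ergodic measure of zero tilt for \eqref{V} nevertheless scales to a GFF. Our aim is a simpler proof of their theorem.

As in \cite{BK,BS}, we regard the variable $\kappa$ in \eqref{V} as a random conductance on each edge. The proof in \cite{BS} goes on to write the conditional covariance of the field as the time integral of a heat kernel. The limit of the integrand comes from the invariance principle of Kipnis and Varadhan \cite{KV}, and the tail of the integral is controlled by the second-derivative bounds of Delmotte and Deuschel \cite{DD}. A separate argument shows that the conditional mean vanishes.

We never compute the limit of this covariance. For a macroscopic linear statistic $X$ of the field, we look instead at
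\[
M:=E(\eta\, e^{itX}\mid\kappa).
\]
This is a gradient with bounded $\ell^2$-norm, and integration by parts shows that $\kappa M$ has small divergence. Weak limits of spatial averages of $M$ are therefore stationary harmonic gradients. By a Liouville lemma, the mean current of such a gradient is a fixed matrix $q$ times its mean. So $\kappa$ can be replaced by $q$ in the integration by parts formula, which then becomes the differential equation of a Gaussian characteristic function. The same Liouville lemma disposes of the conditional mean. Thus the step that \cite{BS} needs for the mean also takes care of the fluctuations. We use only textbook facts, the deepest being the $L^1$ ergodic theorem and the convergence of backward martingales.

The ingredients have their own history. Deriving a central limit theorem from a differential equation for the characteristic function is the method of Stein \cite{St} and Tikhomirov \cite{Ti}. The matrix $q$ and its construction are those of classical homogenization \cite{Ko,PV,Ku}. Our averaging is a reduced form of the two-scale convergence in the mean of Bourgeat, Mikeli\'c and Wright \cite{BMW}, in the lattice version of Neukamm and Varga \cite{NV}. The $L^2$ form of the Liouville lemma is \cite[Lemma~3.3]{BS}; see Nguyen \cite[Lemmas~3.9, 3.10]{Ng} for related $L^1$ statements. We prove it by a truncation of the kind used for elliptic equations with $L^1$ data \cite{BG}. What we add is the observation that this very weak form of homogenization suffices when it is applied to $M$. In particular, no Poisson equation is solved on $\Z^d$, no oscillating test function is built, and no concentration of the conditional variance is required.

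\subsection*{Note on later work}
The theorem of \cite{BS} is reviewed in \cite[Section~6]{Bi}. Ye \cite{Ye} and Armstrong and Wu \cite{AW} treat certain mixtures with degenerate conductances. Andres, Slowik and Sokol \cite{ASS} obtain quenched limits for Gaussian fields with degenerate conductances in bounded domains, using a quenched invariance principle and De~Giorgi iteration. Buchholz, Cotar and Schweiger \cite{BCS} extend the theorem to mixtures of uniformly convex potentials, for $d\ge2$ and measures with finite second moments. They use a Helffer--Sj\"ostrand representation, a quenched invariance principle and, again, the bounds of \cite{DD}. We do not recover these extensions.

\medskip
Section~\ref{s2} contains the definitions and the theorem. In Section~\ref{s3} we adjoin the conductances and derive the integration by parts formula and a variance bound. The theorem is proved in Section~\ref{s4}, apart from the Liouville lemma, whose proof occupies Section~\ref{s5}. Section~\ref{s6} comments on the scope of the method.

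\section{Main results}\label{s2}

\subsection{Gradient Gibbs measures}
Fix $d\ge1$. A \emph{field} is a map $F\colon\Z^d\to\R^d$. We attach the component $F_j(x)$ to the edge $b=(x,x+e_j)$ and also denote it by $F_b$. For a function $v$ on $\Z^d$ and a field $F$, set
\[
\nabla_jv(x):=v(x+e_j)-v(x),\qquad
\nabla^*F(x):=\sum_{j=1}^d\bigl[F_j(x-e_j)-F_j(x)\bigr].
\]
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the $\ell^2$ product and norm on $\Z^d$; for complex fields the product is extended bilinearly. Then $\la\nabla v,F\ra=\la v,\nabla^*F\ra$ if $v$ or $F$ has finite support. A field is a \emph{gradient}, that is, of the form $\nabla v$, if and only if
\begin{equation}\label{curl}
\nabla_iF_j=\nabla_jF_i,\qquad 1\le i,j\le d.
\end{equation}

Let $\Lambda_n:=\{-n,\dots,n\}^d$, let $\B_n$ be the set of edges with an endpoint in $\Lambda_n$, and let
\[
W_n:=\{\nabla v\colon v=0\text{ outside }\Lambda_n\}.
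\]
For $\eta=\nabla\phi$, knowing the coset $\eta+W_n$ amounts to knowing the differences $\phi_y-\phi_x$ for all $x,y\notin\Lambda_n$.

\begin{definition}\label{GGM}
A probability measure $\mu$ on gradients is a \emph{gradient Gibbs measure} if, for every $n$, the conditional law of $\eta$ given $\eta+W_n$ has density proportional to $\exp\{-\sum_{b\in\B_n}V(\eta_b)\}$ with respect to Lebesgue measure on this coset.
\end{definition}

The measures of \cite[Definition~2.1]{BS} have this property: apply that definition in a larger box and condition further. Translations act by $(\tau_y\eta)(x):=\eta(x+y)$. We call $\mu$ \emph{ergodic} if it is invariant under all $\tau_y$ and trivial on the events invariant under all $\tau_y$. It has \emph{zero tilt} if $\eta(0)$ is integrable with mean zero.

\subsection{Scaling limit}
Let $\DD:=\{f\in C_c^\infty(\R^d)\colon\int f=0\}$. For $f\in\DD$, the integral
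\[
\phi(f):=\int f(x)\,\phi_{\lfloor x\rfloor}\,dx
\]
depends on $\phi$ only through $\eta=\nabla\phi$. Write $\hat f$ for the unitary Fourier transform, and let $\HH\supset\DD$ be the Hilbert space of real $f\in L^2(\R^d)$ with
\[
\|f\|_\HH^2:=\int\bigl(1+|k|^{-2}\bigr)|\hat f(k)|^2\,dk<\infty .
\]
By Lemma~\ref{dense} below, $\HH$ is the completion of $\{\Delta g\colon g\in C_c^\infty(\R^d)\}\subset\DD$, which is how it is defined in \cite{BS}.

\begin{lemma}\label{cont}
Let $\mu$ be an ergodic gradient Gibbs measure of zero tilt for the potential \eqref{V}. Then
\[
E_\mu\bigl(\phi(f)^2\bigr)\le\frac2a\,\|f\|_\HH^2,\qquad f\in\DD .
\]
Hence $\phi$ extends uniquely to a bounded linear map $\HH\to L^2(\mu)$.
\end{lemma}

For $f\in\HH$ and $0<\eps\le1$, put
\[
f_\eps(x):=\eps^{d/2+1}f(\eps x),\qquad \phi_\eps(f):=\phi(f_\eps).
\]
A change of variables gives $\|f_\eps\|_{L^2}=\eps\|f\|_{L^2}$ and $\|f_\eps\|_\HH\le\|f\|_\HH$.

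\begin{theorem}[Biskup and Spohn {\cite[Theorem~2.4]{BS}}]\label{main}
Let $\mu$ be an ergodic gradient Gibbs measure of zero tilt for the potential \eqref{V}. There is a symmetric positive definite matrix $q$ such that, with $Q:=\sum_{i,j}q_{ij}\partial_i\partial_j$,
\begin{equation}\label{limit}
\lim_{\eps\downarrow0}E_\mu\bigl(e^{i\phi_\eps(f)}\bigr)
=\exp\Bigl\{-\tfrac12\bigl(f,(-Q)^{-1}f\bigr)\Bigr\},\qquad f\in\HH .
\end{equation}
Here $(f,(-Q)^{-1}f):=\int|\hat f(k)|^2(k\cdot qk)^{-1}dk$.
\end{theorem}

\begin{remarks}
(1) Since $\phi_\eps$ is linear, \eqref{limit} is equivalent to the convergence of its finite-dimensional distributions to those of the centered Gaussian field with covariance $(-Q)^{-1}$.

(2) We assume only the first moment of $\eta$ that is needed to define the tilt. Square integrability is a conclusion; see Lemma~\ref{variance}.
\end{remarks}

From now on, $\mu$ is as in Theorem~\ref{main}.

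\section{Extended gradient Gibbs measures}\label{s3}

\subsection{Conductances and integration by parts}
Following \cite{BK,BS}, sample $\eta$ from $\mu$ and then, independently over the edges, sample $\kappa_b$ from the probability measure
\begin{equation}\label{kappa}
e^{V(\eta_b)-\kappa_b\eta_b^2/2}\,\varrho(d\kappa_b).
\end{equation}
Let $P$ be the joint law of $(\eta,\kappa)$ and $E$ its expectation. All random objects below are defined on this space, and $\tau_y$ shifts both coordinates. We view $\kappa(x)$ as the diagonal matrix with entries $\kappa_{(x,x+e_j)}$, so that $(\kappa F)_b=\kappa_bF_b$.

The measure $P$ is ergodic. Indeed, using the quantile function of \eqref{kappa}, we can realize $\kappa_b$ as a fixed function of $(\eta_b,U_b)$, where the $U_b$ are i.i.d.\ uniform variables independent of $\eta$. So $P$ is a factor of the product of an ergodic system and a mixing one, and such a product is ergodic.

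Let $\FF:=\sigma(\kappa)$ and $\FF_n:=\sigma(\kappa,\eta+W_n)$. The $\sigma$-algebras $\FF_n$ decrease in $n$ and contain $\FF$. For a finitely supported field $F$, put
\[
\|F\|_*:=\sup\Bigl\{\la F,w\ra\colon w\in\bigcup_nW_n,\ \|w\|\le1\Bigr\}\le\|F\| .
\]

\begin{lemma}\label{gauss}
Let $m_n:=E(\eta\mid\FF_n)$. For every finitely supported field $F$ and every $w\in W_n$,
\begin{align}
E\bigl(\la F,\eta-m_n\ra^2\bigm|\FF_n\bigr)&\le a^{-1}\|F\|_*^2,\label{finvar}\\
E\bigl(\la w,\kappa\eta\ra\,e^{i\la F,\eta\ra}\bigm|\FF_n\bigr)
&=i\la w,F\ra\,E\bigl(e^{i\la F,\eta\ra}\bigm|\FF_n\bigr).\label{ibp}
\end{align}
\end{lemma}

\begin{proof}
Condition on $\eta+W_n$. This fixes $\eta_b$ for $b\notin\B_n$, so the conductances of these edges become independent of the remaining variables. For $b\in\B_n$, the factor $e^{V(\eta_b)}$ in \eqref{kappa} cancels the Gibbs weight. Hence, given $\FF_n$, the density of $\eta$ on the coset is proportional to $\exp\{-\frac12\sum_{b\in\B_n}\kappa_b\eta_b^2\}$.

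The mean $m_n$ of this Gaussian law maximizes its density. Thus $\la w,\kappa m_n\ra=0$ for $w\in W_n$, and $\zeta:=\eta-m_n$ has density proportional to $e^{-\la\zeta,\kappa\zeta\ra/2}$ on $W_n$. The conditional variance of $\la F,\zeta\ra$ is therefore
\[
\sup\bigl\{\la F,w\ra^2\colon w\in W_n,\ \la w,\kappa w\ra\le1\bigr\}\le a^{-1}\|F\|_*^2 .
\]
Integration by parts in the direction $w$ gives \eqref{ibp}, since $\la w,\kappa\zeta\ra=\la w,\kappa\eta\ra$.
\end{proof}

\subsection{Harmonic gradients and a variance bound}
A random field $m$ is \emph{stationary} if $m(y)=m(0)\circ\tau_y$ a.s.\ for all $y$. Let $\KK$ be the linear space of stationary random gradients $m$ with
\[
E|m(0)|<\infty\qquad\text{and}\qquad\nabla^*(\kappa m)=0\quad\text{a.s.}
\]
These fields may depend on $\eta$ as well as on $\kappa$.

\begin{lemma}[Liouville lemma]\label{liouville}\leavevmode
\begin{enumerate}
\item[\rm(1)] If $m\in\KK$ and $Em(0)=0$, then $m=0$ a.s.
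\item[\rm(2)] There is a symmetric matrix $q\ge aI$ such that $E[(\kappa(0)-q)m(0)]=0$ for all $m\in\KK$.
\end{enumerate}
\end{lemma}

The proof, which uses only the ergodicity of $P$ and the bounds $a\le\kappa_b\le A$, is given in Section~\ref{s5}. Part~(1) lets us take $n\to\infty$ in \eqref{finvar}.

\begin{lemma}\label{variance}
For every finitely supported field $F$,
\[
E\bigl(\la F,\eta\ra^2\bigm|\FF\bigr)\le a^{-1}\|F\|_*^2\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
By backward martingale convergence, $m_n\to m:=E(\eta\mid\bigcap_n\FF_n)$ a.s.\ on each edge. The $\sigma$-algebra $\bigcap_n\FF_n$ is preserved by translations, so $m$ is stationary. It inherits \eqref{curl} from $\eta$, and \eqref{ibp} with $F=0$ gives $\nabla^*(\kappa m)=0$. Thus $m\in\KK$. Since the tilt is zero, Lemma~\ref{liouville}(1) shows that $m=0$. Now condition \eqref{finvar} on $\FF$ and apply Fatou's lemma.
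\end{proof}

\section{Proof of main result}\label{s4}

\subsection{Test functions}

\begin{lemma}\label{dense}
For any symmetric positive definite $q$, the set $\{Qg\colon g\in C_c^\infty(\R^d)\}$ is dense in $\HH$.
\end{lemma}

\begin{proof}
The functions $f\in\HH$ with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$ are dense, and each equals $Qg$ for a Schwartz function $g$. It remains to note that $Q\colon H^2(\R^d)\to\HH$ is bounded and that $C_c^\infty(\R^d)$ is dense in the Sobolev space $H^2(\R^d)$.
\end{proof}

We pass from $\R^d$ to the lattice by taking fluxes. For a smooth $J\colon\R^d\to\R^d$, let $\bar J_j(x)$ be the integral of $J_j$ over the common face of the cubes $C_x:=x+[0,1]^d$ and $C_{x+e_j}$. If $f=-\operatorname{div}J$, the divergence theorem gives
\begin{equation}\label{flux}
\nabla^*\bar J(x)=\int_{C_x}f,
\qquad\text{and so}\qquad
\int f(x)\,v(\lfloor x\rfloor)\,dx=\la\bar J,\nabla v\ra
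\end{equation}
whenever $v$ has finite support or $J$ has compact support.

\begin{proof}[Proof of Lemma~\ref{cont}]
Given $f\in\DD$, define $J$ by $\hat J(k):=ik|k|^{-2}\hat f(k)$. As $\hat J$ is bounded and decays rapidly, $J$ is smooth, and $f=-\operatorname{div}J$. For a smooth function $h$ of one variable, $h(1)=\int_0^1(h(s)+sh'(s))\,ds$, whence $h(1)^2\le2\int_0^1(h^2+h'^2)$. Applying this to $J_j$ in the direction $e_j$ in every cube, and then using Plancherel's identity, we get
\[
\|\bar J\|^2\le2\sum_j\int\bigl(J_j^2+(\partial_jJ_j)^2\bigr)\le2\|f\|_\HH^2 .
\]
Since $f\in\DD$, there is a finitely supported field $F$ with $\int f(x)v(\lfloor x\rfloor)\,dx=\la F,\nabla v\ra$ for all $v$: write each $v(x)-v(0)$ as a sum along a path. Then $\phi(f)=\la F,\eta\ra$, and \eqref{flux} shows that $\|F\|_*\le\|\bar J\|$. Lemma~\ref{variance} gives the bound, and Lemma~\ref{dense} with $Q=\Delta$ gives the extension.
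\end{proof}

\subsection{Replacing the conductances by a constant}
From here on, $q$ is the matrix of Lemma~\ref{liouville}. The next statement is all the homogenization we need.

\begin{proposition}\label{replace}
For $0<\eps\le1$, let $G_\eps$ be a deterministic, finitely supported field and $M_\eps$ a random, possibly complex, gradient. Suppose that $\|G_\eps\|$ and $E\|M_\eps\|^2$ are bounded and that, as $\eps\downarrow0$,
\[
E\|\nabla^*(\kappa M_\eps)\|^2\to0
\qquad\text{and}\qquad
\|G_\eps(\cdot+y)-G_\eps\|\to0\quad\text{for each }y\in\Z^d .
\]
Then $E\la G_\eps,(\kappa-q)M_\eps\ra\to0$.
\end{proposition}

\begin{proof}
We may assume that $M_\eps$ is real. Fix $j$, let $\psi_\eps$ be the $j$th component of $G_\eps$, and set
\[
N_\eps(y):=\sum_x\psi_\eps(x)\,M_\eps(x+y)\circ\tau_{-x}.
\]
This is a finite linear combination of gradients, hence a gradient. The identity $\kappa(x+y)\circ\tau_{-x}=\kappa(y)$ and a shift of the summation index give, respectively,
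\begin{align}
\nabla^*(\kappa N_\eps)(y)&=\sum_x\psi_\eps(x)\,\nabla^*(\kappa M_\eps)(x+y)\circ\tau_{-x},\label{N1}\\
N_\eps(0)\circ\tau_y-N_\eps(y)&=\sum_x\bigl[\psi_\eps(x+y)-\psi_\eps(x)\bigr]\,M_\eps(x+y)\circ\tau_{-x}.\label{N2}
\end{align}
For deterministic $c$ and random $U$, the Cauchy--Schwarz inequality and the invariance of $P$ yield
\[
E\Bigl|\sum_xc(x)\,U(x)\circ\tau_{-x}\Bigr|^2\le\|c\|^2\,E\|U\|^2 .
\]
So, for each $y$, the variables $N_\eps(y)$ are bounded in $L^2(P)$, while \eqref{N1} and \eqref{N2} tend to zero in $L^2(P)$.

Every sequence $\eps\downarrow0$ has a subsequence along which $N_\eps(y)$ converges weakly in $L^2(P)$ to some $N(y)$, for all $y$. Multiplication by $\kappa_b$ and composition with $\tau_y$ are weakly continuous. Hence $N$ satisfies \eqref{curl}, obeys $\nabla^*(\kappa N)=0$ by \eqref{N1}, and is stationary by \eqref{N2}. That is, $N\in\KK$. By the invariance of $P$ and Lemma~\ref{liouville}(2), along the subsequence,
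\[
\sum_x\psi_\eps(x)\,E\bigl[(\kappa(x)-q)M_\eps(x)\bigr]
=E\bigl[(\kappa(0)-q)N_\eps(0)\bigr]
\longrightarrow E\bigl[(\kappa(0)-q)N(0)\bigr]=0 .
\]
The left side thus tends to zero as $\eps\downarrow0$. Take its $j$th component and sum over $j$.
\end{proof}

\subsection{Scaling limit}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cont}, the map $f\mapsto Ee^{i\phi_\eps(f)}$ is Lipschitz on $\HH$, uniformly in $\eps\le1$. The right side of \eqref{limit} is also continuous on $\HH$. By Lemma~\ref{dense}, we may therefore take $f=-Qg$ with $g\in C_c^\infty(\R^d)$. Writing $\partial g$ for the continuum gradient, we have
\[
\sigma^2:=\bigl(f,(-Q)^{-1}f\bigr)=\int\partial g\cdot q\,\partial g .
\]

Let $g^\eps(x):=\eps^{d/2-1}g(\eps x)$ and $J^\eps:=q\,\partial g^\eps$, so that $f_\eps=-\operatorname{div}J^\eps$. Define the lattice fields
\[
G_\eps:=\nabla g^\eps,\qquad F_\eps:=\overline{J^\eps}.
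\]
By \eqref{flux}, we have $X_\eps:=\phi_\eps(f)=\la F_\eps,\eta\ra$ and $\|\nabla^*F_\eps\|\le\|f_\eps\|_{L^2}=O(\eps)$. Both fields are supported on $O(\eps^{-d})$ sites, and Taylor's formula gives, uniformly in $x$,
\[
G_\eps(x)=\eps^{d/2}\bigl[\partial g(\eps x)+O(\eps)\bigr],\qquad
F_\eps(x)=\eps^{d/2}\bigl[q\,\partial g(\eps x)+O(\eps)\bigr].
\]
Hence $G_\eps$ satisfies the hypotheses of Proposition~\ref{replace}, and
\begin{equation}\label{taylor}
\|F_\eps-qG_\eps\|\to0,\qquad \la G_\eps,F_\eps\ra\to\sigma^2 .
\end{equation}

Fix $t\in[0,1]$ and consider the random gradient
\[
M_\eps:=E\bigl(\eta\,e^{itX_\eps}\bigm|\FF\bigr).
\]
By Lemma~\ref{variance}, a.s.\ $|\la F,M_\eps\ra|\le a^{-1/2}\|F\|$ for all finitely supported $F$ with rational entries. Applied to the real and imaginary parts, this gives $\|M_\eps\|^2\le2/a$. Next, conditioning \eqref{ibp} on $\FF$, with $F=tF_\eps$ and $w$ the gradient of the indicator of a site, gives
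\begin{equation}\label{ward}
\nabla^*(\kappa M_\eps)=it\,E\bigl(e^{itX_\eps}\bigm|\FF\bigr)\,\nabla^*F_\eps .
\end{equation}
The $\ell^2$-norm of the right side is at most $\|\nabla^*F_\eps\|=O(\eps)$, so Proposition~\ref{replace} applies.

Let $\Phi_\eps(t):=Ee^{itX_\eps}$. Then $\Phi_\eps'(t)=iE\la F_\eps,M_\eps\ra$, while pairing \eqref{ward} with $g^\eps$ gives $E\la G_\eps,\kappa M_\eps\ra=it\la G_\eps,F_\eps\ra\Phi_\eps(t)$. Therefore
\begin{align*}
\Phi_\eps'(t)+t\sigma^2\Phi_\eps(t)
={}&iE\la F_\eps-qG_\eps,M_\eps\ra+iE\la G_\eps,(q-\kappa)M_\eps\ra\\
&+t\bigl(\sigma^2-\la G_\eps,F_\eps\ra\bigr)\Phi_\eps(t).
\end{align*}
The first and third terms on the right tend to zero by \eqref{taylor}, and the second by Proposition~\ref{replace}. The left side is at most $E|X_\eps|+\sigma^2$ in modulus, which is bounded by Lemma~\ref{cont}. By bounded convergence,
\[
e^{\sigma^2/2}\Phi_\eps(1)-1
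=\int_0^1e^{t^2\sigma^2/2}\bigl[\Phi_\eps'(t)+t\sigma^2\Phi_\eps(t)\bigr]\,dt\longrightarrow0 .
\]
This is \eqref{limit}.
\end{proof}

\section{Potential theory for stationary gradients}\label{s5}

It remains to prove Lemma~\ref{liouville}. The first paragraph below follows the argument of \cite[Lemma~5.5]{BS}, and the proof of part~(2) is the usual construction of the corrector.

\subsection{Uniqueness}

\begin{proof}[Proof of Lemma~\ref{liouville}(1)]
Write $m=\nabla u$ with $u(0)=0$. Stationarity gives $u(x+y)=u(y)+u(x)\circ\tau_y$. By the ergodic theorem,
\[
\frac{u(ne_j)}n=\frac1n\sum_{k=0}^{n-1}m_j(0)\circ\tau_{ke_j}
\]
converges in $L^1$. The limit is invariant under every $\tau_y$, because
$u(ne_j)\circ\tau_y-u(ne_j)=u(y)\circ\tau_{ne_j}-u(y)$ is bounded in $L^1$. It therefore equals $Em_j(0)=0$. Since $E|u(x)|\le\sum_jE|u(|x_j|e_j)|$, we obtain
\begin{equation}\label{sublinear}
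\max_{x\in\Lambda_n}E|u(x)|=o(n).
\end{equation}

Fix $\delta>0$. We test the equation $\nabla^*(\kappa m)=0$ against a truncation of $u$, namely
\[
v(x):=T_{h(x)}\bigl(u(x)\bigr),\qquad
T_r(s):=\max\{-r,\min\{s,r\}\},\qquad
h(x):=\delta\,(2n-|x|_\infty)_+ .
\]
Note that $\nabla v$ vanishes outside $\Lambda_{2n}$. For an edge $b=(x,y)$,
\[
(\nabla v)_b=\bigl[T_{h(y)}(u(y))-T_{h(y)}(u(x))\bigr]+\bigl[T_{h(y)}(u(x))-T_{h(x)}(u(x))\bigr].
\]
The first bracket vanishes or has the sign of $m_b$, and the second is at most $\delta$ in modulus. So $m_b(\nabla v)_b\ge-\delta|m_b|$ on every edge. Call $b=(x,x+e_j)$ \emph{good} if $x\in\Lambda_{n-1}$ and $|u|\le\delta n$ at both endpoints. As $h\ge\delta n$ on $\Lambda_n$, we have $(\nabla v)_b=m_b$ on good edges. Hence $\la\nabla v,\kappa m\ra=0$ implies
\[
a\sum_{b\text{ good}}\min\{m_b^2,1\}\le A\delta\sum_{x\in\Lambda_{2n}}\sum_j|m_j(x)| .
\]
By \eqref{sublinear} and Markov's inequality, the probability that $(x,x+e_j)$ is good tends to one, uniformly in $x\in\Lambda_{n-1}$. Take expectations, divide by $|\Lambda_n|$ and let $n\to\infty$ to get
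\[
a\sum_jE\min\{m_j(0)^2,1\}\le2^dA\delta\sum_jE|m_j(0)| .
\]
Since $\delta$ is arbitrary, $m=0$ a.s.
\end{proof}

\subsection{The effective matrix}

\begin{proof}[Proof of Lemma~\ref{liouville}(2)]
Give $L^2(P;\R^d)$ the inner product $E[U\cdot\kappa(0)U']$. Let $L^2_\nabla$ be the closure of the space of vectors $Dh:=(h\circ\tau_{e_j}-h)_{j\le d}$ with $h\in L^2(P)$. Each $U\in L^2_\nabla$ has mean zero, and the field $x\mapsto U\circ\tau_x$ satisfies \eqref{curl}, since both properties hold for $Dh$ and pass to limits.

For $p\in\R^d$, let $m^p(0)$ be the projection of the constant vector $p$ onto the orthogonal complement of $L^2_\nabla$, and put $m^p(x):=m^p(0)\circ\tau_x$. As $p-m^p(0)\in L^2_\nabla$, the field $m^p$ is a stationary gradient with mean $p$. Moreover,
\[
E\bigl[h\,\nabla^*(\kappa m^p)(0)\bigr]=E\bigl[Dh\cdot\kappa(0)m^p(0)\bigr]=0,\qquad h\in L^2(P),
\]
so $m^p\in\KK$. Define the matrix $q$ by $qp:=E[\kappa(0)m^p(0)]$. By orthogonality,
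\[
p'\cdot qp=E\bigl[m^{p'}(0)\cdot\kappa(0)m^p(0)\bigr].
\]
Thus $q$ is symmetric, and $p\cdot qp\ge a|p|^2$ by Jensen's inequality. Finally, if $m\in\KK$ has mean $p$, then $m=m^p$ by part~(1), and so $E[\kappa(0)m(0)]=qp=q\,Em(0)$.
\end{proof}

\section{Discussion and open problems}\label{s6}

Although the proof takes expectations throughout, it also gives the limit conditionally on the conductances. If $Z_\eps$ is $\FF$-measurable and $|Z_\eps|\le1$, then Proposition~\ref{replace} applies to $Z_\eps M_\eps$. The same computation shows that $E[Z_\eps(e^{iX_\eps}-e^{-\sigma^2/2})]\to0$. Optimizing over $Z_\eps$, we find that $E(e^{iX_\eps}\mid\FF)\to e^{-\sigma^2/2}$ in $L^1(P)$.

Zero tilt enters only in Lemma~\ref{variance}. For tilt $p$, the backward martingale there converges to $m^p$, and one is left with the problem of describing the fluctuations of this harmonic field. That problem was raised in \cite[Section~6]{BS} and is still listed as open in \cite{BCS}; our argument says nothing about it. Likewise, the bound $\kappa_b\ge a$ is what keeps $M_\eps$ bounded in $\ell^2$. It would be interesting to find a comparably soft argument for the degenerate mixtures of \cite{Ye,AW}.

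\end{document}
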